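# Two kicks suffice: an elementary proof of unique ergodicity for the strongly damped wave equation with finite-rank jump noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Huang proved the e-property and unique ergodicity for the strongly damped wave equation on $\mathbb T^3$, driven by a finite-dimensional subordinated Brownian motion, under a "fixed-rank balance" condition. Their proof uses conditional Malliavin calculus. We give a short proof based on Gronwall's inequality, the law of large numbers and Girsanov's theorem. It rests on one observation: changing two nearby jumps of the noise removes the forced modes from the difference of two solutions, up to a small error. The proof gives convergence of the transition laws themselves. It also gives unique ergodicity at large rank with no smallness assumption on the nonlinearity.

## 1. Introduction

### 1.1 Setting

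Let $H$ be the space of real mean-zero functions in $L^2(\mathbb T^3)$, with norm $\|\cdot\|$, and let $P_0$ be the projection onto $H$. Let $A=-\Delta$ have orthonormal eigenfunctions $e_k\in H$ and eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. On $H^1=D(A^{1/2})$ we use the norm $\|u\|_1=\|A^{1/2}u\|$, with inner product $(\cdot,\cdot)_1$.

The phase space is $\mathbb H=H^1\times H$, with norm $|\cdot|$. Put $H_n=\operatorname{span}(e_1,\dots,e_n)$, let $\Pi_n$ project $\mathbb H$ onto $H_n\times H_n$, and let $\Pi_n^\perp=I-\Pi_n$. Fix $m\ge1$ and write $\Pi=\Pi_m$. The equation for $Z=(u,v)$ is
$$
du=v\,dt,\qquad dv+\big(Av+Au+P_0g(u)\big)\,dt=Q\,dL_t,\qquad L_t=W_{S_t},\qquad Z_0=z. \tag{1}
$$
The standing assumptions are those of [ZH].

* **(G)** $g\in C^2(\mathbb R)$ and $g(0)=0$. With $G(s)=\int_0^sg$ and positive constants $\alpha_i,\iota$,
$$|g'(s)|\le\alpha_1(1+s^2),\quad G(s)\ge\alpha_2s^4,\quad |g''(s)|\le\alpha_3(1+|s|),\quad sg(s)\ge\iota G(s).$$
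* **(S)** $W$ is a Brownian motion in $\mathbb R^m$. The process $S$ is an independent driftless subordinator with infinite Lévy measure, and $S_1$ has an exponential moment.
* **(Q)** $Q$ maps the $k$th basis vector of $\mathbb R^m$ to $q_ke_k$, with $q_k\ne0$.

Let $P_t$ be the Markov semigroup and $(\mathcal F_t)$ the filtration of the noise. Fix $0<\delta<\frac14\min(1,\lambda_1)$ and set
$$
E(u,v)=\tfrac12|(u,v)|^2+\delta(u,v)_{L^2},\qquad V(u,v)=E(u,v)+\int_{\mathbb T^3}G(u)\,dx .
$$
Then $\frac38|z|^2\le E(z)\le\frac58|z|^2$ and $E(z)\le V(z)\le C(|z|^2+|z|^4)$.

Let $U_t$ be the semigroup of $\dot h=k$, $\dot k=-Ak-Ah$. It commutes with each $\Pi_n$. It is a contraction, because $\frac{d}{dt}|(h,k)|^2=-2\|k\|_1^2$. Put
$$N(u,v)=(0,-P_0g(u)),\qquad N'(u,v)(h,k)=(0,-P_0(g'(u)h)).$$
The linearized flow along $Z$ is defined by
$$
J_{s,t}x=U_{t-s}x+\int_s^tU_{t-s'}N'(Z_{s'})J_{s,s'}x\,ds'. \tag{2}
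$$

### 1.2 The balance condition

We now spell out the hypothesis of [ZH, Theorem 1.2]. Its admissible parameters determine numbers $c_V,d,\chi>0$ with $d\,\mathbb ES_1<c_V$ (there $d=c_Q\kappa B_Q$), and times
$$
\tau_0=0,\qquad \tau_{n+1}=\inf\{t\ge\tau_n:\ c_V(t-\tau_n)-d(S_t-S_{\tau_n})\ge\chi\}.
$$
The "clock cost" $\Xi_n\ge0$ is a fixed functional of the increments of $S$ on $[\tau_n,\tau_{n+1}]$, so the $\Xi_n$ are i.i.d. Its formula will not matter. One also fixes $\widehat\mu>\mathbb E\Xi_0$ and $\theta_0,\tilde\eta>0$.

The remaining positive constants $\widehat c,\widehat q,d_m,C_1,C_2,C_3$ are not evaluated in [ZH]. They are introduced as constants for which the following bounds hold for every $z$, every even $n$ and every $l\ge1$, with some random variables $B_{n,1},B_{n,2}\ge0$:
$$
\|J_{\tau_{n+1},\tau_{n+2}}\Pi^\perp\|^4\,\|J_{\tau_n,\tau_{n+1}}\|^4\le C_1e^{\theta_0\widehat c(\Xi_n+\Xi_{n+1})}(B_{n,1}+B_{n,2}), \tag{B1}
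$$
$$
\mathbb E[B_{n,1}^2\mid\mathcal F_{\tau_n}]^{1/2}\le C_3\widehat q^{\,\theta_0}e^{\theta_0\tilde\eta V(Z_{\tau_n})},\qquad
\mathbb E[B_{n,2}^2\mid\mathcal F_{\tau_n}]^{1/2}\le C_3d_m^{\theta_0}e^{\theta_0\tilde\eta V(Z_{\tau_n})}, \tag{B2}
$$
$$
\Big(\mathbb E\exp\Big\{2\theta_0\tilde\eta\sum_{j<l}V(Z_{\tau_{2j}})\Big\}\Big)^{1/2}\le C_2^{\,l}e^{CV(z)}. \tag{B3}
$$
Here (B1) is the product of the two bounds that introduce $\widehat q,d_m,\widehat c$ in [ZH, Proposition 5.3 and Lemma 5.4], raised to the power $\theta_0=4/p_0$. The bounds (B2) and (B3) are the displays after [ZH, Lemma 5.5] that introduce $C_3$ and $C_2$.

The **balance condition** is $\mathfrak q<1/4$, where
$$
\mathfrak q=C_1C_2C_3\,e^{2\theta_0\widehat c\widehat\mu}\big(\widehat q^{\,\theta_0}+d_m^{\theta_0}\big).
$$
Thus (B1)–(B3) say what the symbols in the hypothesis mean. We allow *any* constants satisfying them, which covers every choice made in [ZH]. Nothing else from [ZH] is used.

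### 1.3 Results

**Theorem 1.** Assume (G), (S) and (Q).

**(a)** An invariant probability measure exists, and every such measure satisfies $\int V\,d\mu<\infty$. For all $R,r>0$ there is $T>0$ with $\inf_{V(z)\le R}\mathbb P(|Z_T^z|<r)>0$.

**(b)** Suppose that $\mathfrak q<1$. Then for every $R$ and every bounded Lipschitz $\varphi$,
$$
\lim_{r\to0}\ \sup_{t\ge0}\ \sup_{V(z)\le R,\ |z-z'|\le r}|P_t\varphi(z)-P_t\varphi(z')|=0. \tag{3}
$$
The invariant measure $\mu_*$ is unique and ergodic, and $P_t^*\delta_z\Rightarrow\mu_*$ for every $z$. In particular, $T^{-1}\int_0^TP_t^*\delta_z\,dt\Rightarrow\mu_*$.

**Theorem 2.** Fix $g_0$ satisfying (G), a subordinator as in (S), and $B<\infty$. There is $\varepsilon_*=\varepsilon_*(g_0,S,B)>0$ such that the conclusions of Theorem 1(b) hold for $g=ag_0$ whenever (Q) holds and
$$
0<a\le1,\qquad \sum_{k\le m}\lambda_kq_k^2\le B,\qquad a\le\varepsilon_*\sqrt{\lambda_{m+1}}.
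$$

### 1.4 Previous work and what is new

Zhang and Huang [ZH, Theorems 1.1 and 1.2] proved Theorem 1 with $\mathfrak q<1/4$ and with Cesàro convergence only. To our knowledge theirs is the only previous proof. They verified the balance condition for $g(s)=as^3$ with $m$ large and $a$ small. They also treated small $a$, at any rank, by synchronous coupling [ZH, Proposition 6.5].

Sun, Xie and Xu [SXX] proved exponential mixing under finite-rank jump noise for a self-adjoint linear part and a bounded Lipschitz nonlinearity. Liu and Lu [LL] proved exponential mixing for the weakly damped cubic wave equation with finite-rank Brownian noise. Neither result covers (1).

The main contribution here is the proof. To pass from the balance condition to (3), [ZH] uses conditional Malliavin calculus, second variations, lower bounds for the Malliavin covariance, Tikhonov controls and blockwise Skorohod integrals. We replace all of these by an explicit adapted control consisting of two velocity kicks per block. Our energy estimates are pathwise.

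The proof also strengthens the conclusions.

* The threshold $1/4$ becomes $1$, and the transition laws converge without averaging.
* With $g_0(s)=s^3$, Theorem 2 gives the small-coefficient result [ZH, Corollary 1.3] at every rank, without passing through (B1)–(B3).
* With $a=1$, Theorem 2 applies to **every** $g$ satisfying (G) and every sequence $q_k\ne0$ with $\sum\lambda_kq_k^2<\infty$, for all large $m$. This is not obtained in [ZH]; see Remark 5.7 there.

Several ideas are borrowed. Asymptotic coupling by a Girsanov shift is developed in [HMS, GMR, KuS]. Coupling the forced modes at jump times appears in [SXX], and conditioning on the subordinator in [Z]. A contracting linear residual is turned into nonlinear stability in [LLL]. Deducing mixing from recurrence and stability is classical [KS, Chapter 3].

We use only textbook tools, including the following two.

* **Girsanov bound.** Let $\psi$ be predictable for $W$, with $\int_0^\infty|\psi_s|^2ds\le\Lambda$ for a constant $\Lambda$. Then for bounded measurable $F$,
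$$
\Big|\mathbb EF\Big(W+\int_0^\cdot\psi\Big)-\mathbb EF(W)\Big|\le\|F\|_\infty(e^\Lambda-1)^{1/2}. \tag{4}
$$
Indeed, the Girsanov density has mean $1$ and second moment at most $e^\Lambda$.
* **Maximal ergodic inequality.** For i.i.d. $I_j\ge0$ and $s>0$,
$$
\mathbb P\Big(\sum_{j<n}I_j>sn\text{ for some }n\ge1\Big)\le\mathbb EI_0/s. \tag{5}
$$

## 2. Pathwise estimates and proof of Theorem 1(a)

In Sections 2 and 3 the constants $c,C>0$ do not depend on $m$, $Q$ or $z$.

### 2.1 The linear equation

Let $\rho=(h,k)$ solve $\dot h=k$, $\dot k=-Ak-Ah+f$, with $f\in L^2_{\rm loc}(H)$. Then
$$
\begin{aligned}
\tfrac d{dt}E(\rho)&=-\|k\|_1^2+\delta\|k\|^2-\delta(h,k)_1-\delta\|h\|_1^2+(f,k+\delta h)\\
&\le-\tfrac12\|k\|_1^2-\tfrac\delta2\|h\|_1^2+(f,k+\delta h).
\end{aligned} \tag{6}
$$
This is an ODE computation in each Fourier mode. Summing over all modes shows that the Duhamel solution has $k\in L^2_{\rm loc}(H^1)$. Hence Duhamel solutions and finite-energy weak solutions coincide.

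On the modes above $n$ we have $\|\cdot\|\le\lambda_{n+1}^{-1/2}\|\cdot\|_1$. Summing (6) over these modes only, and using Young's and Gronwall's inequalities, gives
$$
|\Pi_n^\perp\rho_t|^2\le2e^{-ct}|\Pi_n^\perp\rho_0|^2+\frac C{\lambda_{n+1}}\int_0^te^{-c(t-s)}\|f_s\|^2ds. \tag{7}
$$

### 2.2 The nonlinear equation

By (G), Hölder's inequality and $H^1\subset L^6$, there is a function $b(z)=C(1+|z|^2)\ge1$ such that, for $\rho=(h,k)$ with $\|h\|_1\le1$,
$$
\begin{gathered}
|N'(z)\rho|\le b(z)\|h\|_1,\qquad |N(z+\rho)-N(z)|\le b(z)\|h\|_1,\\
|N(z+\rho)-N(z)-N'(z)\rho|\le b(z)\|h\|_1^2.
\end{gathered} \tag{8}
$$
The right-hand sides do not involve the velocity $k$.

Replace $QL$ in (1) by any càdlàg path $\zeta$ in $H_m$ with $\zeta_0=0$, and put $y=v-\zeta$. The equation becomes
$$
\dot u=y+\zeta,\qquad \dot y=-Ay-Au-A\zeta-P_0g(u).
$$
Since $N$ is Lipschitz on bounded sets, Picard iteration gives a unique local solution. By §2.1, $\dot u,y\in L^2_{\rm loc}(H^1)$ and $\dot y\in L^2_{\rm loc}(H^{-1})$, so the chain rule applies to $V(u,y)$. As in (6),
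$$
\begin{aligned}
\tfrac d{dt}V(u,y)\le{}&-\tfrac12\|y\|_1^2-\tfrac\delta2\|u\|_1^2-\delta\iota\int G(u)\\
&+(1-\delta)(u,\zeta)_1-(y,\zeta)_1+\delta(y,\zeta)+(g(u),\zeta).
\end{aligned}
$$
Using $|g(s)|\le\alpha_1(|s|+|s|^3)$, $G(s)\ge\alpha_2s^4$ and Young's inequality, we obtain
$$
\tfrac d{dt}V(u,y)\le-cV(u,y)+C\big(\|\zeta\|_1^2+\|\zeta\|_1^4\big). \tag{9}
$$
So the solution is global. It is continuous in $z$ and is a measurable, non-anticipating function of $\zeta$. Since $L$ has stationary independent increments, (1) defines a Feller Markov process.

### 2.3 Blocks

A **block scheme** is a pair of stopping times $\sigma\le\tau$ of $S$ such that $\tau$ has all moments and $\sigma\ge\sigma_*$ for a constant $\sigma_*>0$. Iterate it by setting $T_0=0$ and
$$
S^{(j)}=S_{T_j+\cdot}-S_{T_j},\qquad \sigma_j=T_j+\sigma(S^{(j)}),\qquad T_{j+1}=T_j+\tau(S^{(j)}).
$$
By the strong Markov property, the increments of $(S,L)$ on the blocks $[T_j,T_{j+1}]$, marked by $\sigma_j-T_j$, are i.i.d. Constants may now depend on $\sigma_*$. Define
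$$
\ell_j=T_{j+1}-T_j,\qquad b_j=\sup_{T_j\le t\le T_{j+1}}b(Z_t),\qquad X_j=3b_j(1+\ell_j),
$$
$$
\xi_j=\sup_{T_j\le t\le T_{j+1}}\big(\|Q(L_t-L_{T_j})\|_1^2+\|Q(L_t-L_{T_j})\|_1^4\big).
$$
The $\xi_j$ are i.i.d. and have all moments. To see this, condition on $S$ and apply Doob's inequality: for $p\ge1$,
$$
\mathbb E\sup_{t\le\tau}\|QL_t\|_1^{2p}\le C_p\Big(\sum_{k\le m}\lambda_kq_k^2\Big)^p\,\mathbb ES_\tau^p. \tag{10}
$$
Moreover, $\mathbb ES_\tau^p\le\sum_{n\ge0}(n+1)^p(\mathbb ES_1^{2p})^{1/2}\,\mathbb P(\tau\ge n)^{1/2}<\infty$.

**Lemma 3.** There is $\vartheta\in(0,1)$ such that, with $Y_j=\sum_{i\le j}\vartheta^{j-i}\xi_i$,
$$
\sup_{T_j\le t\le T_{j+1}}V(Z_t)\le2\vartheta^jV(z)+CY_j. \tag{11}
$$
There are also a constant $K_0=C(1+\mathbb E\xi_0^4+\mathbb E\tau^4)$ and an a.s. finite random variable $\Theta\ge0$, not depending on $z$, such that
$$
\sum_{j<n}X_j^2\le K_0n+CV(z)^4+\Theta\qquad\text{for all }n. \tag{12}
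$$

*Proof.* Apply (9) from time $T_j$, with $\zeta_t=Q(L_t-L_{T_j})$. For $\epsilon\in(0,1]$ we have $V(u,y+\zeta)\le(1+\epsilon)V(u,y)+C_\epsilon\|\zeta\|^2$. Hence, on block $j$,
$$
V(Z_t)\le(1+\epsilon)e^{-c(t-T_j)}V(Z_{T_j})+C_\epsilon\xi_j .
$$
Choose $\epsilon$ so that $\vartheta=(1+\epsilon)e^{-c\sigma_*}<1$. Iteration gives (11).

It follows that $X_j^2\le C(1+\ell_j^4+\vartheta^{4j}V(z)^4+Y_j^4)$. Young's convolution inequality gives $\sum_{j<n}Y_j^4\le C\sum_{j<n}\xi_j^4$. Now (12) follows from the strong law of large numbers for $1+\ell_j^4+\xi_j^4$. ∎

### 2.4 Proof of Theorem 1(a)

Take $\sigma=\tau=1$.

*Existence.* By (11), $\sup_t\mathbb EV(Z_t)^3<\infty$. Also $\|g(u_t)\|^2\le C(1+V(Z_t)^3)$. For $n\ge m$ the noise does not enter the equation for $\Pi_n^\perp Z$. So (7) gives $\sup_t\mathbb E|\Pi_n^\perp Z_t|^2\to0$ as $n\to\infty$. Together with $\sup_t\mathbb E|Z_t|^2<\infty$, this shows that the laws of $Z_t$ are tight. The Krylov–Bogoliubov theorem gives an invariant measure.

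*Moment bound.* If $\mu$ is invariant, (11) gives
$$\int (V\wedge K)\,d\mu\le\int\big((2\vartheta^nV)\wedge K\big)\,d\mu+C\sup_j\mathbb EY_j.$$
Let $n\to\infty$ and then $K\to\infty$.

*Irreducibility.* For every $\epsilon>0$ we have $\mathbb P(\xi_0<\epsilon)>0$. Indeed, $\mathbb P(S_1\le K)>0$ for some $K$, and independently $W$ is uniformly small on $[0,K]$ with positive probability. Hence $\mathbb P(Y_n<\epsilon)>0$ for all $n$ and $\epsilon$. Apply (11) with $n$ large. ∎

For the same scheme we will need the following recurrence property:
$$
\liminf_{n\to\infty}\big(|Z_n^z|+|Z_n^{z'}|\big)=0\quad\text{a.s., for any }z,z'\text{ driven by the same noise.} \tag{13}
$$
Given $\epsilon>0$, choose $l\ge1$ with $\vartheta^l\sup_n\mathbb EY_n\le\epsilon/2$. The variable $Y_{n+l}$ is the sum of $\vartheta^lY_n$ and an independent copy of $Y_{l-1}$. So $\mathbb P(Y_{n+l}<2\epsilon)\ge\frac12\mathbb P(Y_{l-1}<\epsilon)>0$ for all $n$. The tail event $\{\liminf Y_n\le2\epsilon\}$ therefore has positive probability, and hence probability one. Now (11) gives (13).

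## 3. Two kicks

This section is deterministic. A *kick* $w\in H_m$ at time $s$ adds $w\mathbf 1_{[s,\infty)}$ to the forcing path, so that the velocity jumps by $w$.

Write $U_t(0,e_k)=(\phi_k(t)e_k,\phi_k'(t)e_k)$. Then $\phi_k(0)=0$ and $\phi_k'(0)=1$. Fix $\varepsilon_0\in(0,1]$ such that $\phi_k'\ge\frac12$ on $[0,\varepsilon_0]$ for all $k\le m$.

**Lemma 4.** Let $0<t_2-t_1\le\varepsilon_0$ and $x\in\mathbb H$. There are $w_1,w_2\in H_m$, linear in $x$, with
$$\|w_1\|+\|w_2\|\le C|x|/(t_2-t_1),$$
such that the kicked linear flow
$$
\Phi_t=U_{t-t_1}\big(x+(0,w_1)\big)+\mathbf 1_{\{t\ge t_2\}}U_{t-t_2}(0,w_2),\qquad t\ge t_1,
$$
has the following two properties:

* $\Phi_t=\Pi^\perp U_{t-t_1}x$ for $t\ge t_2$;
* the first component of $\Phi_t$ has $H^1$ norm at most $2|x|$ for all $t\ge t_1$.

*Proof.* Let $s=t_2-t_1$, and let $p=\sum_{k\le m}p_ke_k$ be the first component of $\Pi U_sx$. Put
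$$w_1=-\sum_{k\le m}\frac{p_k}{\phi_k(s)}\,e_k.$$
Then $\Pi U_s(x+(0,w_1))$ has first component zero. Define $w_2$ by writing this vector as $(0,-w_2)$. Thus $\Pi\Phi_{t_2}=0$, which gives the first property.

Since $\phi_k(s)\ge s/2$, we have $\|w_1\|\le C|x|/s$. Also $\|w_2\|\le|x|+\|w_1\|$.

For $0\le t\le s$ we have $0\le\phi_k(t)\le\phi_k(s)$. So the first component of $U_t(0,w_1)$ has $H^1$ norm at most $\|p\|_1\le|x|$. This gives the second property on $[t_1,t_2]$. After $t_2$ it follows from the first. ∎

The kicks are large when $t_2-t_1$ is small, but the displacement stays bounded. The nonlinearity sees only the displacement, so the same kicks work for (1).

Consider one block $[0,\tau]$, with $0<\sigma\le\tau$, and a solution $Z$. Put
$$
b=\sup_{[0,\tau]}b(Z_t),\qquad X=3b(1+\tau),\qquad D=\|J_{\sigma,\tau}\Pi^\perp J_{0,\sigma}\|.
$$
Let $Z'=Z+\rho$ be a second solution with the same forcing path, possibly kicked. *Kicked* means that it receives the kicks of Lemma 4, with $x=\rho_{t_1-}$, at times $\sigma-\varepsilon<t_1<t_2\le\sigma$. Here $\varepsilon\le\min(\varepsilon_0,\sigma)$.

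**Lemma 5.** Suppose that $e^X|\rho_0|\le1$.

1. Without kicks, $|\rho_t|\le e^X|\rho_0|$ on $[0,\tau]$. With kicks the same bound holds, except that $\|w_1\|$ must be added for $t\in[t_1,t_2)$.
2. With kicks, $|\rho_\tau|\le\big(D+e^X\varepsilon+e^X|\rho_0|\big)|\rho_0|$.

*Proof.* Write $\rho=(h,k)$ and $F=N(Z')-N(Z)$. We first work up to the time at which the continuous function $\|h_t\|_1$ reaches $1$. Until then, (8) gives $|F_t|\le b\|h_t\|_1$.

Before any kick, Duhamel's formula and Gronwall's inequality give $|\rho_t|\le e^{bt}|\rho_0|$. In particular $|x|\le e^{bt_1}|\rho_0|$. In the kicked case, for $t\ge t_1$,
$$
\rho_t=\Phi_t+\int_{t_1}^tU_{t-s}F_s\,ds. \tag{14}
$$
The first component satisfies $\|h_t\|_1\le2|x|+b\int_{t_1}^t\|h_s\|_1ds$, so $\|h_t\|_1\le2|x|e^{b(t-t_1)}$. In all cases, therefore,
$$
\|h_t\|_1\le2e^{bt}|\rho_0|<1,
$$
and these bounds hold on the whole block. The integral in (14) has norm at most $2|x|(e^{b(t-t_1)}-1)$. Also $|\Phi_t|\le|x|+\|w_1\|\mathbf 1_{\{t<t_2\}}$. This proves part 1.

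For part 2, note that $\|J_{s,t}\|\le e^{b(t-s)}$ by (2) and (8). If there is no kick in $(s,t]$, the last bound in (8) and Gronwall's inequality give
$$
|\rho_t-J_{s,t}\rho_s|\le\int_s^te^{b(t-s')}\,b\|h_{s'}\|_1^2\,ds'\le4e^{2bt}|\rho_0|^2. \tag{15}
$$
Next compare both $\rho_\sigma$ and $\Pi^\perp J_{t_1,\sigma}x$ with $\Phi_\sigma=\Pi^\perp U_{\sigma-t_1}x$, using (14) and (2). The two integrals run over a time at most $\varepsilon$, so
$$
|\rho_\sigma-\Pi^\perp J_{t_1,\sigma}x|\le3\varepsilon be^{b\sigma}|\rho_0|. \tag{16}
$$
Finally,
$$
\begin{aligned}
\rho_\tau-J_{\sigma,\tau}\Pi^\perp J_{0,\sigma}\rho_0
={}&(\rho_\tau-J_{\sigma,\tau}\rho_\sigma)+J_{\sigma,\tau}(\rho_\sigma-\Pi^\perp J_{t_1,\sigma}x)\\
&+J_{\sigma,\tau}\Pi^\perp J_{t_1,\sigma}(x-J_{0,t_1}\rho_0).
\end{aligned}
$$
By (15) and (16), this has norm at most $8e^{2b\tau}|\rho_0|^2+3\varepsilon be^{b\tau}|\rho_0|$. Both $8e^{2b\tau}$ and $3be^{b\tau}$ are at most $e^X$. ∎

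## 4. The coupling

For a block scheme and the solution started at $z$, put
$$D_j=\|J_{\sigma_j,T_{j+1}}\Pi^\perp J_{T_j,\sigma_j}\|.$$

**Condition (C).** There are a block scheme and constants $\eta\in(0,1)$ and $\gamma>0$ such that, for every $R$,
$$
\lim_{K\to\infty}\ \sup_{V(z)\le R}\ \mathbb P\Big(\sup_{n\ge0}\ e^{4\gamma n}\prod_{j<n}(D_j+\eta)>K\Big)=0.
$$

**Proposition 6.** Condition (C) implies all the conclusions of Theorem 1(b).

*Proof.* Fix $R$ and $\beta\in(0,1)$. Let $V(z)\le R$ and $Z=Z^z$. The constants chosen below depend on $R$ and $\beta$, but not on $z$ or $z'$.

**Step 1: a good event.** By (C) and (12), there is $K\ge1$ such that, with probability at least $1-\beta$,
$$
\prod_{j<n}(D_j+\eta)\le Ke^{-4\gamma n}\quad\text{and}\quad\sum_{j<n}X_j^2\le Kn\qquad\text{for all }n. \tag{17}
$$
Set
$$
M=\max\{2K/\gamma,\ \log(1/\eta)\},\qquad \varepsilon=\min\{\varepsilon_0,\ \sigma_*,\ \eta e^{-M}/2\},\qquad K_1=Ke^{\gamma+K/\gamma}.
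$$
For $r>0$, call block $j$ *usable* if $S$ has two jumps of size at least $r$, at times at least $r$ apart, in $(\sigma_j-\varepsilon,\sigma_j]$. In that case let $t_{j,1}<t_{j,2}$ be the first and last times of jumps of size at least $r$ in this interval.

Let $I_j$ be the indicator that block $j$ is not usable. The $I_j$ are i.i.d. The Lévy measure is infinite, so the jump times of $S$ are a.s. dense. Hence $\mathbb EI_0\to0$ as $r\to0$. By (5) we can fix $r\in(0,1)$ so that, with probability at least $1-\beta$,
$$
2M\sum_{j<n}I_j\le\gamma n\qquad\text{for all }n. \tag{18}
$$
Let $\Omega_0$ be the event on which (17) and (18) hold. Then $\mathbb P(\Omega_0)\ge1-2\beta$.

**Step 2: the second solution.** Suppose that $K_1|z-z'|\le\eta/2$. Start $Z'$ at $z'$, drive it by the same noise as $Z$, and put $\rho=Z'-Z$. In each usable block $j$, apply the kicks $w_{j,1},w_{j,2}$ of Lemma 4 at the times $t_{j,1},t_{j,2}$, with $x=\rho_{t_{j,1}-}$, provided that
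$$
|\rho_{t_{j,1}-}|\le K_1e^{-\gamma j}|z-z'|. \tag{19}
$$
Otherwise set $w_{j,1}=w_{j,2}=0$. On every sample path, then,
$$
\|w_{j,1}\|+\|w_{j,2}\|\le Cr^{-1}K_1e^{-\gamma j}|z-z'|. \tag{20}
$$

**Step 3: the solutions stay close on $\Omega_0$.** We show by induction that, on $\Omega_0$,
$$
|\rho_{T_{j+1}}|\le(D_j+\eta)\exp\big(2X_j^2/M+2MI_j\big)\,|\rho_{T_j}|\qquad\text{for all }j. \tag{21}
$$
Suppose that (21) holds for $j<n$. Then (17) and (18) give $|\rho_{T_n}|\le Ke^{-2\gamma n}|z-z'|$. Also $X_n\le\sqrt{K(n+1)}\le\gamma(n+1)+K/\gamma$. Therefore
$$
e^{X_n}|\rho_{T_n}|\le K_1e^{-\gamma n}|z-z'|\le\eta/2. \tag{22}
$$
So Lemma 5 applies to block $n$. If this block is usable, part 1 gives (19), and the kicks are applied. There are two cases.

* Suppose that the block is usable and $X_n\le M$. Then $e^{X_n}\varepsilon\le\eta/2$, and part 2 gives $|\rho_{T_{n+1}}|\le(D_n+\eta)|\rho_{T_n}|$.
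* Otherwise, part 1 and $\eta e^M\ge1$ give $|\rho_{T_{n+1}}|\le(D_n+\eta)e^{X_n+M}|\rho_{T_n}|$. If $X_n>M$, then $X_n+M\le2X_n^2/M$. If $X_n\le M$, then $I_n=1$ and $X_n+M\le2MI_n$.

This proves (21), and hence (22) for all $n$. By (20), (22) and part 1 of Lemma 5,
$$
\sup_{t\ge0}|Z'_t-Z_t|\le Cr^{-1}K_1|z-z'|\qquad\text{on }\Omega_0. \tag{23}
$$

**Step 4: the kicks barely change the law.** Condition on the whole path of $S$. Then $W$ is still a Brownian motion, while the usable blocks and the times $t_{j,i}$ are deterministic. Using $Q^{-1}:H_m\to\mathbb R^m$, define
$$
\psi_s=\frac{Q^{-1}w_{j,i}}{S_{t_{j,i}}-S_{t_{j,i}-}}\qquad\text{for }s\in(S_{t_{j,i}-},S_{t_{j,i}}],
$$
and put $\psi_s=0$ elsewhere. Both kicks in block $j$ are functions of $\rho_{t_{j,1}-}$, and hence of $W$ up to time $S_{t_{j,1}-}$. So $\psi$ is predictable.

With $W'=W+\int_0^\cdot\psi$ we have
$$
QW'_{S_t}=QL_t+\sum_{j,i}w_{j,i}\mathbf 1_{\{t\ge t_{j,i}\}}.
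$$
Thus $Z'$ is exactly the solution of (1) from $z'$ with $W$ replaced by $W'$. Every jump used has size at least $r$, so (20) gives
$$
\int_0^\infty|\psi_s|^2ds\le r^{-1}\|Q^{-1}\|^2\sum_{j,i}\|w_{j,i}\|^2\le K_2|z-z'|^2
$$
with a deterministic constant $K_2$.

Apply (4) and average over $S$ to compare $P_t\varphi(z')$ with $\mathbb E\varphi(Z_t')$. Use (23) to compare $\mathbb E\varphi(Z_t')$ with $P_t\varphi(z)$. For all $t\ge0$ we obtain
$$
|P_t\varphi(z)-P_t\varphi(z')|\le Cr^{-1}K_1\operatorname{Lip}(\varphi)|z-z'|+\|\varphi\|_\infty\Big(4\beta+\big(e^{K_2|z-z'|^2}-1\big)^{1/2}\Big).
$$
Let $|z-z'|\to0$ and then $\beta\to0$. This proves (3).

**Step 5: uniqueness and convergence.** Fix arbitrary $z,z'$, a bounded Lipschitz $\varphi$, and $\epsilon>0$. By (3) at the origin, there is a ball around $0$ on which every $P_t\varphi$ oscillates by at most $\epsilon$.

Drive $Z^z$ and $Z^{z'}$ by the same noise, without kicks. By (13), the first integer time $n_*$ at which both lie in this ball is a.s. finite. The Markov property gives
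$$
|P_t\varphi(z)-P_t\varphi(z')|\le\epsilon+2\|\varphi\|_\infty\mathbb P(n_*>t).
$$
Hence $P_t\varphi(z)-P_t\varphi(z')\to0$. Integrating in $z'$ against any invariant measure $\mu$ gives $P_t\varphi(z)\to\int\varphi\,d\mu$. So $P_t^*\delta_z\Rightarrow\mu$, and $\mu$ is unique. A unique invariant measure is extremal, hence ergodic. ∎

## 5. Verifying condition (C)

### 5.1 Proof of Theorem 1(b)

Take $\sigma=\tau_1$ and $\tau=\tau_2$, so that $T_j=\tau_{2j}$ and $\sigma_j=\tau_{2j+1}$. We have $\tau_1\ge\chi/c_V$. Since $d\,\mathbb ES_1<c_V$, Chernoff's bound shows that $\mathbb P(\tau_1>t)\le\mathbb P(d\,S_t>c_Vt-\chi)$ decays exponentially. So this is a block scheme.

Put $\Gamma_j=\Xi_{2j}+\Xi_{2j+1}$ and $V_j=V(Z_{T_j})$. For $\eta\ge0$ define
$$
\mathcal A_j=(D_j+\eta)^4e^{-\theta_0\widehat c\,\Gamma_j},\qquad
\alpha(\eta)=\Big(\big[C_1C_3(\widehat q^{\,\theta_0}+d_m^{\theta_0})\big]^{1/4}+\eta\Big)^4.
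$$
The left side of (B1), with $n=2j$, dominates $D_j^4$. So (B1) and (B2) give
$$\mathbb E\big[D_j^8e^{-2\theta_0\widehat c\,\Gamma_j}\mid\mathcal F_{T_j}\big]\le\alpha(0)^2e^{2\theta_0\tilde\eta V_j}.$$
Since $\Gamma_j,V_j\ge0$, Minkowski's inequality in conditional $L^8$ yields
$$\mathbb E[\mathcal A_j^2\mid\mathcal F_{T_j}]\le\alpha(\eta)^2e^{2\theta_0\tilde\eta V_j}.$$
By Cauchy–Schwarz, successive conditioning and (B3),
$$
\mathbb E\prod_{j<n}\mathcal A_j\le\Big(\mathbb E\prod_{j<n}\mathcal A_j^2e^{-2\theta_0\tilde\eta V_j}\Big)^{1/2}\Big(\mathbb E\prod_{j<n}e^{2\theta_0\tilde\eta V_j}\Big)^{1/2}\le\big(C_2\alpha(\eta)\big)^ne^{CV(z)}.
$$

The hypothesis says that $C_2\alpha(0)e^{2\theta_0\widehat c\widehat\mu}=\mathfrak q<1$. Choose $\eta,\gamma\in(0,1)$ so small that $C_2\alpha(\eta)e^{2\theta_0\widehat c\widehat\mu+16\gamma}<1$. Then
$$
\Sigma=\sum_{n\ge0}e^{(2\theta_0\widehat c\widehat\mu+16\gamma)n}\prod_{j<n}\mathcal A_j
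$$
has expectation bounded uniformly for $V(z)\le R$.

The variable $\Theta'=\sup_n\sum_{j<n}(\Gamma_j-2\widehat\mu)$ does not depend on $z$. It is a.s. finite by the strong law, because $\mathbb E\Gamma_0<2\widehat\mu$. For every $n$,
$$
\Big(e^{4\gamma n}\prod_{j<n}(D_j+\eta)\Big)^4\le\Sigma\,e^{\theta_0\widehat c\,\Theta'}.
$$
Thus (C) holds, and Proposition 6 completes the proof. ∎

### 5.2 Proof of Theorem 2

For $g=ag_0$ with $0<a\le1$, the constants in (8), (9) and Lemma 3 can be chosen independently of $a$. In (8), use the function $b$ belonging to $g_0$; the bounds then hold with an extra factor $a$. In (9), the constant $\iota$ is unchanged, and the cubic term is absorbed by
$$a|u|^3|\zeta|\le\epsilon\,a u^4+C_\epsilon\zeta^4.$$

Take $\sigma=\tau=T$, where $T$ is a constant with $2e^{-cT}\le1/16$ in (7). By (10), the constant $K_0$ in (12) can be taken to depend only on $g_0$, $S$ and $B$.

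Here $D_j=\|\Pi^\perp J_{jT,(j+1)T}\|$. For a unit vector $x$, the function $J_{jT,t}x$ solves the linear equation of §2.1 on block $j$, with $\|f\|\le ab_je^{b_jT}\le ae^{X_j}$. So (7) gives
$$
D_j\le\tfrac14+Ca\lambda_{m+1}^{-1/2}e^{X_j}.
$$
Put $M=8K_0$ and $\varepsilon_*=e^{-M}/(4C)$. If $a\le\varepsilon_*\sqrt{\lambda_{m+1}}$, then
$$
D_j+\tfrac14\le\tfrac12+\tfrac14e^{X_j-M}\le\tfrac34e^{X_j^2/M},
$$
because $X_j-M\le X_j^2/M$. By (12),
$$
\prod_{j<n}\big(D_j+\tfrac14\big)\le\big(\tfrac34e^{1/8}\big)^n\exp\frac{CV(z)^4+\Theta}{M}.
$$
Since $\frac34e^{1/8}<1$, condition (C) holds with $\eta=\frac14$. Proposition 6 completes the proof. ∎

## References

[GMR] N. Glatt-Holtz, J. C. Mattingly and G. Richards, *On unique ergodicity in nonlinear stochastic partial differential equations*, J. Stat. Phys. 166 (2017); arXiv:1512.04126.

[HMS] M. Hairer, J. C. Mattingly and M. Scheutzow, *Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations*, Probab. Theory Related Fields 149 (2011).

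[KS] S. Kuksin and A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*, Cambridge University Press, 2012.

[KuS] A. Kulik and M. Scheutzow, *Generalized couplings and convergence of transition probabilities*, Probab. Theory Related Fields 171 (2018); arXiv:1512.06359.

[LL] R. Liu and K. Lu, *Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise*, arXiv:2608.28459.

[LLL] Z. Lian, R. Liu and K. Lu, *Unique ergodicity for the projective process of the 2D Navier–Stokes equation with nondegenerate noise*, arXiv:2608.18075.

[SXX] X. Sun, Y. Xie and L. Xu, *Exponential mixing for SPDEs driven by highly degenerate Lévy noises*, Illinois J. Math. 63 (2019); arXiv:1510.01902.

[Z] X. Zhang, *Derivative formulas and gradient estimates for SDEs driven by α-stable processes*, Stochastic Process. Appl. 123 (2013).

[ZH] J. Zhang and J. Huang, *Unique ergodicity for strongly damped stochastic wave equations under finite-rank pure-jump Lévy forcing*, arXiv:2610.09521.
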